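\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\newcommand{\vb}{\bar v}
\newcommand{\as}{\frac{\alpha_S}{2\pi}}
\newcommand{\step}[1]{\medskip\noindent{\it #1.}\ }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf TWO--SPIN ASYMMETRY OF LOW--$p_T$ $\chi_J$ PRODUCTION\\
AT NEXT--TO--LEADING ORDER}\\
\vspace{2em}
ABSTRACT\\
\vspace{0.4cm}
{\footnotesize
\begin{minipage}{32pc}
The two--spin asymmetry $A_{LL}$ for $\chi_0$ and $\chi_2$ production in
polarized $pp$ collisions is calculated analytically at next--to--leading
order of QCD, as a function of $x_L$ and with an arbitrary cut $p_T<p_c$.
The virtual corrections cancel in $A_{LL}$, but the full K--factors do not.
At small $p_c$ the color--singlet cross sections have large corrections
linear in $p_c/M$. These also cancel, and the relation
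$A_{LL}^{\chi_2}=-A_{LL}^{\chi_0}$ of gluon fusion is first broken by a term
of order $\alpha_S(p_c^2/M^2)\ln(M^2/p_c^2)$, which is given explicitly.
\end{minipage}}
\end{center}

\section{Introduction}

Polarized $pp$ collisions at RHIC have given evidence that gluons carry a
part of the proton spin \cite{DSSV}, but the shape of the polarized gluon
distribution $\delta G(x)$ is still uncertain. Quarkonium production probes
it at low scales. The two--spin asymmetry for $J/\psi$ has been measured by
PHENIX \cite{PHENIX}, and charmonia are a part of the spin program at NICA
\cite{SPD}.

The states $\chi_0$ and $\chi_2$ are attractive probes because two gluons can
form them directly \cite{CP}. Yamanishi, Morii and Tanaka \cite{YMT} studied
their asymmetry at low $p_T$ as a function of the longitudinal momentum
fraction $x_L$. At lowest order it is
\begin{equation}
A_{LL}^{\chi_J}=a_J\,\frac{\delta G(x_a)}{G(x_a)}\,
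\frac{\delta G(x_b)}{G(x_b)}~,\qquad
x_{a,b}=\frac{\sqrt{x_L^2+4\tau}\pm x_L}{2}~,
\label{LO}
\end{equation}
where $a_0=1$, $a_2=-1$, $\tau=M^2/S$, $M$ is the quarkonium mass and
$\sqrt S$ is the $pp$ energy. They represented the higher orders by a
K--factor, which drops out if it is independent of the helicities.

The unpolarized cross sections have since been obtained at
next--to--leading order (NLO) \cite{MP,PCGMM}, and the two--loop form factors
are now known \cite{Oz}. For unpolarized pseudoscalar production there are an
analytic NLO rapidity distribution \cite{LanOz} and a calculation at the
following order \cite{Huss}. Less is known for polarized beams.
Color--octet states \cite{GM} and transverse momentum dependent distributions
\cite{KMP} have been included at lowest order, and the tree--level $2\to2$
cross sections are available at nonzero $p_T$ \cite{DR90,KKMS,MSN}. Feng and
Zhang \cite{FZ} computed the NLO asymmetry of direct $J/\psi$ at nonzero
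$p_T$, which covers neither the $\chi_J$ nor the region $p_T\to0$. The work
closest to ours is that of Doncheski and Robinett \cite{DR94}, who evaluated
the subset of $O(\alpha_S^3)$ corrections to $\chi_2$ production with initial
quarks. To our knowledge the full NLO correction to Eq.~(\ref{LO}) has not
been published.

In this paper we derive this correction, keeping the exact dependence on
$x_L$ and on a cut $p_T<p_c$. We work in collinear and nonrelativistic QCD
factorization \cite{BBL}, at leading order in the heavy quark velocity. The
tree amplitudes \cite{GTW,MSN} and the unpolarized virtual corrections
\cite{MP,PCGMM} are taken from the literature. Singularities are treated by
the subtraction method, used for quarkonia in Ref.~\cite{MP} and for polarized
beams in Ref.~\cite{FFSV}. No new loop integral is needed because only one
helicity configuration has a Born amplitude, as in polarized Higgs production
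\cite{AFR}.

\section{Two--spin asymmetry $A_{LL}$}

Let $d\sigma_{++}$ and $d\sigma_{+-}$ be the cross sections for equal and
opposite beam helicities. We define
\begin{equation}
A_{LL}^{\chi_J}=\frac{d\Delta\sigma/dx_L}{d\sigma/dx_L}~,\qquad
d\Delta\sigma=\frac{d\sigma_{++}-d\sigma_{+-}}{2}~,\qquad
d\sigma=\frac{d\sigma_{++}+d\sigma_{+-}}{2}~,
\end{equation}
where $x_L=2p_L/\sqrt S$ and $p_T$ is integrated up to $p_c=\lambda M$.
The Born cross sections for $gg\to\chi_J$ are
\begin{equation}
\hat\sigma=a_J\Delta\hat\sigma=\sigma_J\,\delta(1-z)~,\qquad
\sigma_J=C_J\,\frac{\pi^2\alpha_S^2|R_1'|^2}{M^7}~,\qquad
z=\frac{M^2}{\hat s}~.
\end{equation}
Here $C_0=12$, $C_2=16$, and $R_1'$ is the derivative of the radial wave
function at the origin.

\step{Kinematics}
For $i(k_1)+j(k_2)\to\chi_J+k_3$ we measure the invariants in units of $M^2$
and put
\begin{equation}
s=\frac1z~,\qquad t=\frac{(k_1-k_3)^2}{M^2}=-(s-1)v~,\qquad
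u=-(s-1)\vb~,\qquad \vb=1-v~,
\end{equation}
with $0\le v\le1$. We also need
\begin{equation}
p=\frac{p_T^2}{M^2}=\frac{(1-z)^2v\vb}{z}~,\quad \eta=\frac1{1+p}~,\quad
y_1=1-(1-z)\vb~,\quad y_2=1-(1-z)v~.
\end{equation}
If the partons have momentum fractions $x_1$ and $x_2$, then
$x_1y_1-x_2y_2=x_L$ and $x_1y_1x_2y_2=\tau(1+p)$. Hence
\begin{equation}
x_{1,2}=\frac{X\pm x_L}{2y_{1,2}}~,\qquad X=\sqrt{x_L^2+4\tau(1+p)}~,\qquad
dx_1dx_2=\frac{\tau\,dz\,dx_L}{z^2X}~.
\end{equation}
We write the color--singlet corrections to $d\hat\sigma/dv$ and
$a_J\,d\Delta\hat\sigma/dv$ as $\sigma_Jz(\alpha_S/2\pi)$ times $c_{ij}$ and
$\Delta c_{ij}$, respectively. Then
\begin{equation}
\frac{d\Delta\sigma}{dx_L}=a_J\sigma_J\tau\left[
\frac{\delta G(x_a)\delta G(x_b)}{\sqrt{x_L^2+4\tau}}
+\as\sum_{ij}\int_0^1\!\frac{dz}{z}\int_0^1\!dv\,\theta(\lambda^2-p)\,
\Delta c_{ij}\,\frac{\delta f_i(x_1)\delta f_j(x_2)}{X}\right].
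\label{had}
\end{equation}
The distributions are taken at the scale $\mu$ and vanish for $x>1$. The
formula for $d\sigma/dx_L$ follows by dropping $a_J$ and using $c_{ij}$ and the
unpolarized distributions.

\step{Gluon emission}
The squared amplitudes for three incoming gluons, summed over colors and
$\chi_J$ spins, were found in Ref.~\cite{GTW} and confirmed in Eqs.~(11) and
(13) of Ref.~\cite{MSN}. Let $\xi=s^2/[(1-t)(1-u)]$. Substituting
$st+tu+us=s^2/\xi-s^2$ and $stu=s^3/\xi-s^2$ in those equations gives
\begin{equation}
|{\cal M}_{+++}|^2=\frac{{\cal N}E_J}{stu\,(s-1)^2}~,\qquad
|{\cal M}_{++-}|^2=\frac{{\cal N}F_J(s;t,u)}{stu\,(s-1)^2}~,
\end{equation}
where ${\cal N}=64g^6|R_1'|^2/\pi$ for $M=1$, $E_0=9(1-\xi)^2$, $E_2=0$ and
\begin{align}
F_0={}&\left[s^2+s(4-s)\xi-2(s+1)\xi^2\right]^2~,\\
F_2={}&2(s^4-6s^3+24s^2-24s+6)-(4s^4-43s^3+174s^2-147s+24)\xi\nonumber\\
&+(2s^4-48s^3+177s^2-90s-15)\xi^2\nonumber\\
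&+4(2s^3-6s^2-11s+9)\xi^3+2(s+1)^2\xi^4~.
\end{align}
We cross the third gluon and multiply by $1/(64\cdot16\pi s^2)$ to get
$d\hat\sigma/dt$. In the normalization of $c_{ij}$, the tree cross sections for
fixed initial helicities are
\begin{align}
r_{++}&=\frac{8(1-z)}{C_J\,stu}\,\frac{E_J+F_J(s;t,u)}{(s-1)^2}~,\nonumber\\
r_{+-}&=\frac{8(1-z)}{C_J\,stu}\left[\frac{F_J(t;s,u)}{(t-1)^2}
+\frac{F_J(u;s,t)}{(u-1)^2}\right].
\label{r}
\end{align}
Both are symmetric in $t$ and $u$. Since $t+u=1-s$, $tu=sp$ and
$(1-t)(1-u)=s/\eta$, the product $p\,r_h$ is a combination of
$\eta^{-2},\dots,\eta^4$ for each helicity configuration $h$. We separate its
value at $p=0$ by means of
\[
\frac{\eta^n-1}{p}=-\sum_{k=1}^n\eta^k\quad(n>0)~,\qquad
\frac{\eta^{-1}-1}{p}=1~,\qquad \frac{\eta^{-2}-1}{p}=1+\eta^{-1}~,
\]
and obtain
\begin{equation}
r_h=\frac{R_h(z)}{v\vb}+d_h~,\qquad
d_h=-\frac{8}{C_J\,z^2(1-z)^{m_h}}\sum_{k=-1}^4\Gamma_k(z)\,\eta^k~,
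\label{d}
\end{equation}
with $m_{++}=1$, $m_{+-}=3$ and the polynomials $\Gamma_k$ of Table~1.

\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cc|l|l}
$h$&$k$&$\chi_0$&$\chi_2$\\\hline
$++$&1&$[9,-18,8,0,9,-18]$&$[12,-72,178,-228,132,-24]$\\
&2&$[9,-16,0,0,9]$&$[12,-68,135,-54,-15]$\\
&3&$[8,-4,-12]$&$[10,-20,-42,36]$\\
&4&$4(1+z)^2$&$2(1+z)^2$\\\hline
$+-$&$-1$&$z^4[-2,12,-18]$&$z^4[-4,24,-24]$\\
&0&$z^3[8,-54,112,-78,36]$&$z^3[16,6,-28,-30,48]$\\
&1&$[9,-72,241,-402,329,-164,65,-30]$&$[12,-48,50,-84,-14,104,-8,-24]$\\
&2&$[9,-66,161,-136,65,-50,25]$&$[12,-36,31,124,-50,-64,-13]$\\
&3&$[8,-36,20,20,-12]$&$[10,0,-32,-44,30,36]$\\
&4&$4(1-z^2)^2$&$2(1-z^2)^2$
\end{tabular}
\caption{The nonzero $\Gamma_k$. Here and below $[b_0,b_1,\dots]$ stands for
$b_0+b_1z+\cdots$.}
\end{table}

We call $h$ {\it allowed} if it has a Born amplitude, that is, $++$ for
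$\chi_0$ and $+-$ for $\chi_2$. The other configuration is {\it forbidden}.
For both states the residues come out as
\begin{equation}
R_{\rm allowed}=\frac{6(1+z^4)}{z(1-z)}=P_{gg}+\Delta P_{gg}~,\qquad
R_{\rm forbidden}=\frac{6(1-z)^3}{z}=P_{gg}-\Delta P_{gg}~,
\end{equation}
as collinear factorization requires. We set $d=(d_{++}+d_{+-})/2$ and
$\Delta d=a_J(d_{++}-d_{+-})/2$, and define $r$ and $\Delta r$ in the same way.

\step{Cancellation of singularities}
We use the conventional $\overline{\rm MS}$ scheme for polarized distributions.
In $4-2\epsilon$ dimensions the splitting functions for $z<1$ are
$P+\epsilon P'$ and $\Delta P+\epsilon\Delta P'$, where \cite{Vog,FFSV}
\begin{equation}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
&P&P'&\Delta P&\Delta P'\\\hline
gg&6\,\frac{(1-z+z^2)^2}{z(1-z)}&0&6\left(\frac1{1-z}+1-2z\right)&12(1-z)\\
gq&\frac43\,\frac{1+(1-z)^2}{z}&-\frac43z&\frac43(2-z)&\frac83(1-z)\\
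qg&\frac12-z(1-z)&-z(1-z)&z-\frac12&-(1-z)
\end{array}
\label{kernels}
\end{equation}
Apart from the $\overline{\rm MS}$ constant, the polarized real emission term
is the polarized Born cross section in $4-2\epsilon$ dimensions times
\begin{equation}
\left(\frac{z\mu^2}{M^2}\right)^{\epsilon}(1-z)^{-1-2\epsilon}
(v\vb)^{-1-\epsilon}\rho(z,v;\epsilon)~,\qquad
\rho(z,v;0)=(1-z)v\vb\,\Delta r~.
\end{equation}
The $\epsilon$--dependence of $\rho$ matters only on the boundaries. At
$v=0,1$ one has $\rho=(1-z)(\Delta P_{gg}+\epsilon\Delta P'_{gg})$. At $z=1$
the eikonal factor gives $\rho=6$, whatever the helicities. The P--wave
produces no further soft pole in this channel, since $d_h$ is finite at $z=1$
(see Eq.~(\ref{thr})). We expand with
$w^{-1-n\epsilon}=-\delta(w)/(n\epsilon)+(1/w)_+-n\epsilon(\ln w/w)_++\cdots$.
The poles at $z<1$ are removed by mass factorization.

It remains to fix the coefficient of $\delta(1-z)$. After renormalization, and
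with the Coulomb term absorbed in $R_1'$, the poles of the one--loop amplitude
are a spin--independent number times the tree amplitude. Thus the real, virtual
and factorization poles all multiply the same Born cross section. They cancel,
and this cross section may then be taken in four dimensions. What is left is a
spin--independent multiple of the Born term, plus the interference of the tree
amplitude with the finite loop remainder. Both vanish for the forbidden
helicities. The coefficient of $\delta(1-z)$ is therefore the same in
$\Delta c_{gg}$ and $c_{gg}$. From the unpolarized result, Eqs.~(1), (3) and
(4) of Ref.~\cite{MP}, it is
\begin{gather}
H_J=2V_J+\left(11-\frac{2n_f}{3}\right)\ln\frac{\mu_R^2}{\mu^2}~,\nonumber\\
V_0=\frac{7\pi^2}{12}-\frac{19}{9}~,\qquad
V_2=5\ln2-\frac{\pi^2}{2}-\frac{13}{3}~,
\end{gather}
where $\mu_R$ is the renormalization scale and $n_f$ the number of light
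flavors. Collecting the finite terms, we find
\begin{align}
\Delta c_{gg}={}&H_J\,\delta(1-z)+\Delta d
+(1-z)\Delta P_{gg}\left(\frac1{1-z}\right)_{\!+}
\left[\left(\frac1v\right)_{\!+}+\left(\frac1\vb\right)_{\!+}\right]
\label{cgg}\\
&+\left[\delta(v)+\delta(\vb)\right]
\left\{(1-z)\Delta P_{gg}\left[2\left(\frac{\ln(1-z)}{1-z}\right)_{\!+}
+\left(\frac1{1-z}\right)_{\!+}\ln\frac{M^2}{z\mu^2}\right]
-\Delta P'_{gg}\right\}.\nonumber
\end{align}
Each end--point delta function has unit integral. Dropping every $\Delta$ gives
$c_{gg}$.

\step{Quark--gluon scattering}
The process $q(k_1)g(k_2)\to\chi_Jq$ goes through $g^*g\to\chi_J$. For a given
helicity of the real gluon, different helicities of $g^*$ lead to different
spin projections $\Lambda$ of the $\chi_J$ on the $g^*g$ axis, so they do not
interfere. The quark emits a $g^*$ of equal, zero or opposite helicity with
relative weights $s^2$, $-2su$ and $u^2$. Therefore
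\begin{equation}
r_{qg}=\frac{4z}{3v}\left[(s^2+u^2)(T_0+T_2)-4su\,T_1\right],\qquad
\Delta r_{qg}=a_J\frac{4z}{3v}(s^2-u^2)(T_0-T_2)~,
\label{rqg}
\end{equation}
where $T_{|\Lambda|}(t)$ are the squared form factors,
\begin{equation}
(T_0,T_1,T_2)=\frac{\left((3-t)^2,\,0,\,0\right)}{9(1-t)^4}
\quad{\rm for}~\chi_0~,\qquad
(T_0,T_1,T_2)=\frac{(t^2,\,-3t,\,6)}{6(1-t)^4}\quad{\rm for}~\chi_2~.
\label{T}
\end{equation}
The unpolarized cross sections \cite{BR} fix $T_0+T_2$ and $T_1$. To separate
$T_0$ from $T_2$ for the $\chi_2$, note that its vertex \cite{KKS} is
proportional to $\varepsilon^*_{ij}(E_1^iE_2^j+B_1^iB_2^j)$ in its rest frame,
where $E$ and $B$ are the gluon fields. Let $k$ and $\omega$ be the energies of
the real and the virtual gluon. The amplitudes for $|\Lambda|=2$ and $0$ are
then $k(\omega+k)$ and $k(\omega-k)/\sqrt6$. Since $(\omega-k)/(\omega+k)=t$,
this gives $T_0/T_2=t^2/6$.

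The only singularity is at $v=0$, and the same expansion as before yields
\begin{equation}
\Delta c_{qg}=\delta(v)\left[\Delta P_{gq}\,(L-\ln z)-\Delta P'_{gq}\right]
+\left(\frac1v\right)_{\!+}v\,\Delta r_{qg}~,\qquad
L=\ln\frac{M^2(1-z)^2}{\mu^2}~.
\label{cqg}
\end{equation}
Again $c_{qg}$ follows by dropping the $\Delta$'s. Antiquarks give the same
result, and the $gq$ channel is obtained by $v\leftrightarrow\vb$.

\step{Annihilation and color--octet terms}
The remaining contributions at this order in the velocity are $q\bar q$
annihilation and the color--octet $^3S_1$ state. Their unpolarized cross
sections are known \cite{CL,PCGMM}, so it suffices to relate the polarized ones
to them. For $q\bar q$, helicity conservation on the light quark line, which
the conventional scheme respects, gives $d\Delta\hat\sigma=-d\hat\sigma$ for
both color states. The octet $gg$ cross section is finite, and Eqs.~(27) and
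(41) of Ref.~\cite{MSN} give
\begin{equation}
\frac{d\Delta\hat\sigma^{(8)}_{gg}}{d\hat\sigma^{(8)}_{gg}}=
\frac{s^2(s-1)^2-t^2(t-1)^2-u^2(u-1)^2}{s^2(s-1)^2+t^2(t-1)^2+u^2(u-1)^2}~.
\label{octgg}
\end{equation}

In the octet $qg$ channel, the trace for two gluons attached to the heavy line
is proportional to the three--gluon vertex. Its effect is to replace the
propagator $1/t$ by $1/(t-1)$. The amplitude is then that of a massive
Yang--Mills boson, which factorizes into the abelian amplitude and a color
factor \cite{GHL}. The squared color factor is proportional to
$1-9su/[4(s+u)^2]$. For equal helicities the abelian term is $(1-z)^2/\vb$,
whose residue is $P_{qg}-\Delta P_{qg}$. Using Eq.~(\ref{kernels}) we get
\begin{equation}
\frac{d\Delta\hat\sigma^{(8)}_{qg}}{dv}=-\frac{d\hat\sigma^{(8)}_{qg}}{dv}
+\sigma_8\,z\,\as(1-z)^2\left[\delta(\vb)(L-\ln z-1)
+\left(\frac1\vb\right)_{\!+}+\frac{9(1-z)}{4y_1^2}\right],
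\label{octqg}
\end{equation}
where $\sigma_8\,\delta(1-z)$ is the octet $q\bar q$ Born cross section.
These terms, together with Eqs.~(\ref{had}), (\ref{cgg}) and (\ref{cqg}),
determine $A_{LL}^{\chi_J}$ at NLO for all $x_L$ and $p_c$.

\step{The low--$p_T$ region}
From now on we consider the color--singlet $gg$ and $qg$ terms, which are the
corrections to the mechanism of Eq.~(\ref{LO}). The annihilation and octet
terms must be added separately. We take $\lambda\ll1$, with $p_c$ still large
compared with the binding energy and $\Lambda_{QCD}$. The distributions are
assumed smooth, with $\delta G(x_{a,b})\ne0$.

Put $w=1-z$. Expanding the entries of Table~1, with
$\eta=1-w^2v\vb/z+\cdots$, gives
\begin{equation}
\begin{array}{lll}
\chi_0:\quad&d=-16+O(w)~,\quad&d-\Delta d=O(w^3)~,\\[3pt]
\chi_2:&d=-12+O(w)~,&d-\Delta d=w\left(\frac32+v\vb\right)+O(w^2)~.
\end{array}
\label{thr}
\end{equation}
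By Eqs.~(\ref{rqg}) and (\ref{T}), the parts of $r_{qg}$ and $\Delta r_{qg}$
regular at $v=0$ are $O(w)$. For both of them the difference between $\chi_2$
and $\chi_0$ is $-\frac89w+O(w^2)$.

The cut is $w^2v\vb<\lambda^2z$. It limits $w$ to about $\lambda/\sqrt{v\vb}$,
except within a distance of order $\lambda^2$ from $v=0,1$. Integrating over
$w$ first, we have for a smooth function $f$
\begin{align}
\int_{\rm cut}dw\,dv&=\pi\lambda+O(\lambda^2\ln\lambda)~,\qquad\qquad
\int_{\rm cut}dw\,dv\;w^2=O(\lambda^2)~,\nonumber\\
\int_{\rm cut}dw\,dv\;wf(v)&=\frac{f(0)+f(1)}{2}\,
\lambda^2\ln\frac1{\lambda^2}+O(\lambda^2)~.
\label{ints}
\end{align}
The constants in Eq.~(\ref{thr}) thus give relative corrections to the cross
section that are linear in the cut,
\begin{equation}
-8\alpha_S\,\frac{p_c}{M}\quad{\rm for}~\chi_0~,\qquad
-6\alpha_S\,\frac{p_c}{M}\quad{\rm for}~\chi_2~.
\label{linear}
\end{equation}
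They are the same in $d\sigma$ and $d\Delta\sigma$, and cancel in $A_{LL}$.

The terms with poles in $v$ or $\vb$ do not depend on $J$. In the variables
$w_1=wv$ and $w_2=w\vb$ they are $dw_1dw_2/(w_1w_2)$ times a smooth function,
and the cut is $w_1w_2<\lambda^2z$. Their power corrections are therefore
$O(\lambda^2\ln\lambda)$. At leading power and $z<1$, the integral of $(1/v)_+$
is $\ln(z\lambda^2/w^2)$. This combines with $L-\ln z$ into
$\ln(p_c^2/\mu^2)$, which vanishes for $\mu=p_c$. There remain the terms $P'$
and $\Delta P'$, and a multiple of $\delta(1-z)$. The latter is common to both
cross sections, because $P_{gg}-\Delta P_{gg}$ is integrable at $z=1$. Hence
\begin{gather}
A_{LL}^{\chi_J}=a_J\,{\cal P}(x_a){\cal P}(x_b)
\left[1+O(\alpha_S\lambda^2\ln\lambda)+O(\alpha_S^2)\right],
\label{fact}\\
{\cal P}(x)=\left.
\frac{\delta G(x)-\as\int_x^1\frac{dz}{z}(1-z)
\left[12\,\delta G(x/z)+\frac83\,\delta\Sigma(x/z)\right]}
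{G(x)+\as\int_x^1dz\,\frac43\,\Sigma(x/z)}\right|_{\mu=p_c},\nonumber
\end{gather}
where $\Sigma$ and $\delta\Sigma$ are summed over quarks and antiquarks. The
kernels in ${\cal P}$ are the known one--loop coefficients of the transverse
momentum dependent gluon distributions \cite{GSV}, as they should be. The
product form of Eq.~(\ref{LO}) survives, but its scale is $p_c$, whereas
Ref.~\cite{YMT} used $M$.

We can now find the first dependence on $J$. We compare the two states at the
same $\tau$, $x_L$ and $p_c$. In the ratio of their asymmetries, $H_J$ and all
pole terms cancel at order $\alpha_S$. Define
\begin{equation}
n(x)=x\frac{d}{dx}\ln\left|\frac{\delta G(x)}{G(x)}\right|~,\qquad
q(x)=\frac{\delta\Sigma(x)}{\delta G(x)}-\frac{\Sigma(x)}{G(x)}~.
\end{equation}
To first order in $w$ one has $x_1=x_a(1+w\vb)$ and $x_2=x_b(1+wv)$. By
Eq.~(\ref{thr}) and the quark term given below it, the integrand for the ratio
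is $wf(v)+O(w^2)$, with
\[
f(v)=4\left[\vb\,n(x_a)+v\,n(x_b)\right]-\frac32-v\vb
-\frac89\left[q(x_a)+q(x_b)\right].
\]
Then Eq.~(\ref{ints}) gives
\begin{equation}
-\frac{A_{LL}^{\chi_2}}{A_{LL}^{\chi_0}}=1+\as\,\frac{p_c^2}{M^2}
\ln\frac{M^2}{p_c^2}\left\{\sum_{x=x_a,x_b}
\left[2n(x)-\frac89\,q(x)\right]-\frac32\right\}
+O(\alpha_S\lambda^2)+O(\alpha_S^2)~.
\label{ratio}
\end{equation}

\step{Integration over $x_L$}
When $x_L$ is not observed, the parton luminosity does not depend on $v$, and
the $v$ integral is elementary for any cut. Let
$\beta=[1-4z\lambda^2/(1-z)^2]^{1/2}$ where this is real, and $\beta=0$
elsewhere. The cut is then $|1-2v|>\beta$. In Eq.~(\ref{cgg}) the sum
$(1/v)_++(1/\vb)_+$ integrates to $2\ln[(1-\beta)/(1+\beta)]$, and $\eta^k$
integrates to $I_k$, where
\begin{gather}
I_0=1-\beta~,\qquad
I_1=\frac{2z}{1-z^2}\ln\frac{1+z-(1-z)\beta}{z\,[1+z+(1-z)\beta]}~,\nonumber\\
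k\,I_{k+1}=\frac{2z}{(1+z)^2}\left[1-\frac{\beta}{(1+\lambda^2)^k}
+(2k-1)I_k\right].
\label{Ik}
\end{gather}
The recursion, which also gives $I_{-1}$, follows by integrating
\[
\frac{d}{dv}\left[(1-2v)\eta^k\right]
=(4k-2)\eta^k-k\,\frac{(1+z)^2}{z}\,\eta^{k+1}~.
\]

Without a cut, $\beta=0$, and Table~1 leads to
\begin{align}
\int_0^1\!dv\,\Delta c_{gg}={}&H_J\delta(1-z)
+24\left(\frac{\ln(1-z)}{1-z}\right)_{\!+}
+12\left(\frac1{1-z}\right)_{\!+}\ln\frac{M^2}{\mu^2}\nonumber\\
&+12(1-2z)L-24(1-z)+\Delta h_J(z)~.
\label{tot}
\end{align}
Here $\Delta h_J=\int_0^1 dv\,\Delta d-2\Delta P_{gg}\ln z$ is given, in the
notation of Table~1, by
\begin{align}
\Delta h_0={}&-\frac{[240,-23,-796,488,-28,-574,-52,16,-132,-99]}
{9(1-z)^3(1+z)^4}\nonumber\\
&+\frac{4z\ln z\;[1,-20,-30,124,-8,28,46,-28,23,24]}{3(1-z)^4(1+z)^5}~,\\
\Delta h_2={}&-\frac{[228,23,-329,91,1267,-1121,-311,125,201,66]}
{6(1-z)^3(1+z)^4}\nonumber\\
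&-\frac{2z\ln z\;[1,31,15,88,-80,-11,-113,80,41,-12]}{(1-z)^4(1+z)^5}~.
\end{align}
The poles at $z=1$ are spurious: $\Delta h_0(1)=-4$ and $\Delta h_2(1)=0$.
For the quark channel we use $s^2-u^2=(1-t)(2s-1+t)$ and
$\int_0^1dv\,(1/v)_+(1-t)^{-n}=\ln z-\sum_{k=1}^{n-1}(1-z^k)/k$ for $n\ge1$.
This gives
\begin{equation}
\int_0^1\!dv\,\Delta c_{qg}=\frac43\times
\begin{cases}
(2-z)L+\frac19\,z\ln z-\frac{38}{9}(1-z)&{\rm for}~\chi_0~,\\[4pt]
(2-z)L-\frac16\,z\ln z-\frac{31}{6}(1-z)&{\rm for}~\chi_2~.
\end{cases}
\label{totq}
\end{equation}

The limit $z\to0$ provides two checks. There
$(I_1,I_2,I_3,I_4)\simeq z\,(-2\ln z,\,2,\,1,\,\frac23)$, so that our
unpolarized $gg$ coefficient tends to $(12/z)[\ln(M^2/\mu^2)-B_J]$, with
$B_0=43/27$ and $B_2=53/36$. These are the constants of Ref.~\cite{MP}. For the
polarized coefficients, Eqs.~(\ref{tot})--(\ref{totq}) give
\begin{equation}
\lim_{z\to0}\int\!dv\,\Delta c_{gg}=9\lim_{z\to0}\int\!dv\,\Delta c_{qg}
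=24\left(\ln\frac{M^2}{\mu^2}-\Delta B_J\right),\quad
\Delta B_0=\frac{19}{9}~,\quad\Delta B_2=\frac{31}{12}~.
\end{equation}
The two channels were computed from independent inputs. Their ratio is
$2\Delta P_{gg}(0)/\Delta P_{gq}(0)=9$, as expected for $t$--channel gluon
exchange. Since $\Delta B_J\ne B_J$, the scale which removes the high--energy
term from $d\sigma$, following Ref.~\cite{LanOz}, does not remove it from
$d\Delta\sigma$.

A simple model shows how different the K--factors can be. Consider the total
$gg$ cross section for $\chi_2$ with $\mu=\mu_R=M$. Let the unpolarized and
polarized luminosities fall as $(x_1x_2)^{-3}$ and $(x_1x_2)^{-2}$, which
mimics $\delta G/G\propto x$, and neglect the end point $x_1x_2=1$. The
K--factors are then given by the moments of $c_{gg}$ with $z^2$ and of
$\Delta c_{gg}$ with $z$. Simpson's rule with step $1/4$ for $\Delta h_2$ and
its unpolarized analog, with the other terms integrated exactly, gives
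\begin{equation}
K\simeq1+36\,\as~,\qquad \Delta K\simeq1+13\,\as~.
\end{equation}
For $\alpha_S=0.18$ the asymmetry is reduced by about 30\%. This is only an
illustration. We have made no numerical study with fitted distributions.

\section{Summary}

We have obtained the NLO two--spin asymmetry for $\chi_0$ and $\chi_2$
production, for both $c\bar c$ and $b\bar b$ states, with its exact dependence
on $x_L$ and on an upper cut in $p_T$. The result is contained in
Eqs.~(\ref{had}), (\ref{cgg}) and (\ref{cqg})--(\ref{octqg}).

The virtual corrections and the leading soft terms cancel in $A_{LL}$, while
hard radiation does not. For the color--singlet $gg$ and $qg$ terms at low
$p_T$, the linear corrections of Eq.~(\ref{linear}) cancel as well. The
asymmetry is then a product of two effective gluon polarizations at the scale
$p_c$, and its first dependence on the state is given by Eq.~(\ref{ratio}).

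These are fixed--order results at leading order in the heavy quark velocity.
Relativistic corrections are not included, and a very small cut requires
resummation of $\ln(M/p_c)$. Within these limits, the formulas allow
$\chi_J$ data to be included in NLO determinations of $\delta G(x)$.

\begin{thebibliography}{99}
\bibitem{DSSV}
D. de Florian, R. Sassot, M. Stratmann and W. Vogelsang,
{\it Phys. Rev. Lett.} {\bf 113}, 012001 (2014).
\bibitem{PHENIX}
A. Adare {\it et al.}, {\it Phys. Rev.} {\bf D94}, 112008 (2016).
\bibitem{SPD}
I. Denisenko, arXiv:2608.05772.
\bibitem{CP}
J. L. Cortes and B. Pire, {\it Phys. Rev.} {\bf D38}, 3586 (1988).
\bibitem{YMT}
T. Yamanishi, T. Morii and S. Tanaka, preprint KOBE--FHD--95--03 (1995).
\bibitem{MP}
M. L. Mangano and A. Petrelli, hep-ph/9610364.
\bibitem{PCGMM}
A. Petrelli, M. Cacciari, M. Greco, F. Maltoni and M. L. Mangano,
{\it Nucl. Phys.} {\bf B514}, 245 (1998).
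\bibitem{Oz}
M. A. Ozcelik, arXiv:2501.04188.
\bibitem{LanOz}
J.-P. Lansberg and M. A. Ozcelik, arXiv:2012.00702.
\bibitem{Huss}
A. Huss, S. P. Mandal, M. Marcoli and M. A. Ozcelik, arXiv:2612.00159.
\bibitem{GM}
S. Gupta and P. Mathews, {\it Phys. Rev.} {\bf D55}, 7144 (1997);
R. L. Jaffe and D. Kharzeev, {\it Phys. Lett.} {\bf B455}, 306 (1999).
\bibitem{KMP}
N. Kato, L. Maxia and C. Pisano, arXiv:2403.20017.
\bibitem{DR90}
M. A. Doncheski and R. W. Robinett, {\it Phys. Lett.} {\bf B248}, 188 (1990).
\bibitem{KKMS}
M. Klasen, B. A. Kniehl, L. N. Mihaila and M. Steinhauser,
{\it Phys. Rev.} {\bf D68}, 034017 (2003).
\bibitem{MSN}
M. M. Meijer, J. Smith and W. L. van Neerven, arXiv:0710.3090.
\bibitem{FZ}
Y. Feng and H.-F. Zhang, arXiv:1809.04894.
\bibitem{DR94}
M. A. Doncheski and R. W. Robinett, {\it Z. Phys.} {\bf C63}, 611 (1994).
\bibitem{BBL}
G. T. Bodwin, E. Braaten and G. P. Lepage,
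{\it Phys. Rev.} {\bf D51}, 1125 (1995).
\bibitem{GTW}
R. Gastmans, W. Troost and T. T. Wu, {\it Nucl. Phys.} {\bf B291}, 731 (1987).
\bibitem{FFSV}
D. de Florian, S. Frixione, A. Signer and W. Vogelsang,
{\it Nucl. Phys.} {\bf B539}, 455 (1999).
\bibitem{AFR}
G. Altarelli, S. Forte and G. Ridolfi,
{\it Nucl. Phys.} {\bf B534}, 277 (1998).
\bibitem{Vog}
W. Vogelsang, {\it Nucl. Phys.} {\bf B475}, 47 (1996).
\bibitem{BR}
R. Baier and R. R\"uckl, {\it Z. Phys.} {\bf C19}, 251 (1983).
\bibitem{KKS}
J. H. K\"uhn, J. Kaplan and E. G. O. Safiani,
{\it Nucl. Phys.} {\bf B157}, 125 (1979).
\bibitem{CL}
P. Cho and A. K. Leibovich, {\it Phys. Rev.} {\bf D53}, 6203 (1996).
\bibitem{GHL}
C. J. Goebel, F. Halzen and J. P. Leveille,
{\it Phys. Rev.} {\bf D23}, 2682 (1981).
\bibitem{GSV}
D. Guti\'errez-Reyes, I. Scimemi and A. A. Vladimirov,
{\it Phys. Lett.} {\bf B769}, 84 (2017).
\end{thebibliography}

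\end{document}
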